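\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caE}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Asymptotically sharp Strichartz inequalities]
{Asymptotically sharp Strichartz inequalities\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the best constants in the Strichartz inequalities for the Schr\"odinger equation, including the Stein--Tomas case and the Keel--Tao endpoint, are asymptotic to their Gaussian values as the dimension grows. This gives the asymptotic form of the conjecture of Foschi and Hundertmark--Zharnitsky, and also of Foschi's conjecture for the wave equation.
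\end{abstract}

\maketitle

\section{Introduction}

In 1977, building on the restriction theorem of Stein and Tomas \cite{To}, Strichartz \cite{St} proved that finite mass solutions of the free Schr\"odinger equation on $\bbR^d$ lie in $L^{2+4/d}(\bbR\times\bbR^d)$. Mixed norms were treated by Ginibre and Velo \cite{GV} and by Yajima \cite{Y}, and the endpoint was reached by Keel and Tao \cite{KT} in 1998.

Call $(q,r)$ \emph{admissible} in dimension $d$ if $2\le q<\infty$, $2<r<\infty$ and $2/q+d/r=d/2$. Let $S(d,q)$ be the least constant such that
\begin{equation}\label{Str}
\int_{\bbR}\|e^{it\Delta}f\|_{L^r(\bbR^d)}^q\,dt\le S(d,q)\,\|f\|_2^q,\qquad f\in L^2(\bbR^d).
\end{equation}
Testing \eqref{Str} on a Gaussian gives
\begin{equation}\label{G}
S(d,q)\ge G(r):=\frac12\Big(\frac2r\Big)^{2/(r-2)}\ge\frac1{2e}.
\end{equation}

The case of main interest is $q=r=2+4/d$, where \eqref{Str} is the Fourier extension inequality for the paraboloid. Here maximizers exist, by Kunze \cite{Ku} and Shao \cite{Sh}. Foschi \cite{F} and Hundertmark and Zharnitsky \cite{HZ} proved that they are Gaussians for $d=1,2$, and conjectured the same in every dimension. Gaussians are known to be critical points \cite{CQ} and local maximizers \cite{GN} for all $d$. These local results give no upper bound for $S(d,q)$. To our knowledge, the available upper bounds for this exponent miss $G(r)$ by at least a fixed factor as $d\to\infty$; see Example \ref{exam-loss}. For the related inequality on the sphere, dependence on the dimension was studied by Oliveira e Silva and Wr\'obel \cite{OW}. They obtained a dimension-free endpoint estimate for radial functions, and one with a loss of $d^{1/2}$ in general.

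Our main result determines the limit of the best constant.

\medskip
\noindent\textbf{Theorem A.}
\emph{Let $(q,r)$ be admissible in dimension $d$, and suppose that $dq\ge24$. Then
$$
\frac1{2e}\le G(r)\le S(d,q)\le\frac1{2e}\exp\bigg(104\Big(\frac{\log(dq)}{dq}\Big)^{2/3}\bigg).
$$
In particular, $S(d,q)\to1/(2e)$ and $S(d,q)/G(r)\to1$ as $d\to\infty$, uniformly in $q$. This includes $q=2+4/d$ and the endpoint $q=2$.}
\medskip

There is a parallel problem for the wave equation. Let $d\ge2$ and $p=2(d+1)/(d-1)$. For $u=e^{it\sqrt{-\Delta}}f_++e^{-it\sqrt{-\Delta}}f_-$, put
$$
E(u)=\|(-\Delta)^{1/4}f_+\|_2^2+\|(-\Delta)^{1/4}f_-\|_2^2.
$$
Let $W(d)$ be the least constant such that
\begin{equation}\label{wave}
\iint_{\bbR\times\bbR^d}|u|^p\,dt\,dx\le W(d)\,E(u)^{p/2},
\end{equation}
and let $W_+(d)$ be the least constant under the restriction $f_-=0$. Foschi \cite{F} showed for $d=2,3$ that $W_+(d)$ is attained when the Fourier transform of $f_+$ is $e^{-|\xi|}/|\xi|$, and the same is conjectured for all $d$. Denote by $W_0(d)$ the value given by this function. His conjectured maximizer for $W(d)$ is known to fail in even dimensions, by Negro \cite{N}. Nevertheless, all three constants have the same limit.

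\medskip
\noindent\textbf{Theorem B.}
\emph{As $d\to\infty$, we have
$$
\frac1e-O\Big(\frac{\log d}{d}\Big)\le W_0(d)\le W_+(d)\le W(d)\le\frac1e+O\bigg(\Big(\frac{\log d}{d}\Big)^{2/3}\bigg).
$$}
\medskip

These theorems fall short of the conjectures themselves. They show that the conjectured constants are correct up to a factor tending to $1$. They do not identify a maximizer in any fixed dimension, and we make no claim that the error term is optimal.

Let us indicate the idea. We place the $TT^*$ form in an analytic family by inserting the kernel $|t-s|^{z-1}$, as in the method of Stein and Strichartz \cite{St}. On the line $\re z=0$ the family is unitary after normalization. The classical proof takes the second line near $\re z=d/2$ and uses the $L^1\to L^\infty$ bound. We take it at $\re z=\sigma$ with $1\ll\sigma\ll d$, and use Beckner's sharp Hausdorff--Young inequality \cite{B} there. On that line we can afford to lose any power of $d$, since only the $\sigma$-th root of the loss reaches the point $z=1$. This leaves enough room to run the summation argument of Keel and Tao \cite{KT} with explicit constants.

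Section 2 fixes the notation and reduces Theorem A to the endpoint. Section 3 proves the estimate on the line $\re z=\sigma$. The interpolation is carried out in Section 4, and Theorem B is deduced in Section 5.

\section{Preliminaries}

Inner products are linear in the first variable. In Sections 2--4 we use $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$, and we set $U(t)=e^{it\Delta/4\pi}$. This unitary group has kernel $(it)^{-d/2}e^{i\pi|x-y|^2/t}$.

For $0\le\gamma\le d/2$, define $p(\gamma)\in[1,2]$ by
$$
\frac1{p(\gamma)}=\frac12+\frac\gamma d.
$$
For a function $F$ on $\bbR\times\bbR^d$, put
$$
\|F\|_{(\gamma)}=\Big(\int_{\bbR}\|F(t)\|_{p(\gamma)}^2\,dt\Big)^{1/2}.
$$
Let $\caE$ be the linear span of the indicator functions of the sets $J\times A$, where $J$ is a bounded interval and $A\subset\bbR^d$ has finite measure. It is dense for each of these norms.

\subsection{The sharp dispersive estimate}

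\begin{thm}\label{thm-B} {\rm (Beckner \cite{B})}
For $1\le p\le2$ and $f\in L^p(\bbR^d)$, we have
$$
\|\widehat f\,\|_{p'}\le\big(p^{1/p}/p'^{\,1/p'}\big)^{d/2}\|f\|_p.
$$
\end{thm}

Write $b(\gamma)$ for this constant when $p=p(\gamma)$.

\begin{lemma}\label{lemma-disp}
For $0\le\gamma\le d/2$ and $t\ne0$, we have
\begin{equation}\label{disp}
|\langle U(t)f,g\rangle|\le b(\gamma)\,|t|^{-\gamma}\|f\|_{p(\gamma)}\|g\|_{p(\gamma)}.
\end{equation}
Moreover, $b(\gamma)\le1$ and
\begin{equation}\label{b}
b(\gamma)\le(2/e)^\gamma\exp(2\gamma^3/d^2).
\end{equation}
\end{lemma}

\begin{proof}
The modulus of $U(t)f(x)$ is $|t|^{-d/2}$ times the modulus of the Fourier transform of $e^{i\pi|\cdot|^2/t}f$ at $x/t$. So \eqref{disp} follows from Theorem \ref{thm-B}. Put $\delta=2\gamma/d$. Then $1/p=(1+\delta)/2$ and $1/p'=(1-\delta)/2$. Expanding $(1\pm\delta)\log(1\pm\delta)$ gives
$$
\log b(\gamma)=\gamma\Big(\log2-1+\sum_{k\ge1}\frac{\delta^{2k}}{2k(2k+1)}\Big).
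$$
The series is at most $(1-\log2)\delta^2$, and $1-\log2<1/2$. Both bounds follow.
\end{proof}

\subsection{The Gaussian value}

Let $f(x)=2^{d/4}e^{-\pi|x|^2}$, so that $\|f\|_2=1$. Then
$$
|U(t)f(x)|=2^{d/4}(1+t^2)^{-d/4}e^{-\pi|x|^2/(1+t^2)}.
$$
For an admissible pair we have $dq/4=r/(r-2)$, and therefore
$$
\|U(t)f\|_r^q=\frac{2^{r/(r-2)}\,r^{-2/(r-2)}}{1+t^2}.
$$
Integrating in $t$ and dividing by $4\pi$ gives $G(r)$. With $x=(r-2)/2$ we have $2G(r)=(1+x)^{-1/x}\ge1/e$. This proves \eqref{G}.

\subsection{Reduction to the endpoint}

\begin{lemma}\label{lemma-red}
Let $(q,r)$ be admissible in dimension $d$. Put $k=\lfloor q/2\rfloor$ and $D=kd$. If $D\ge3$, then $S(d,q)\le S(D,2)$.
\end{lemma}

\begin{proof}
Let $\|f\|_2=1$, and let $v(t)=e^{it\Delta}f^{\otimes k}$ on $\bbR^D$. The pair $(q/k,r)$ is admissible in dimension $D$. By H\"older's inequality and conservation of mass,
$$
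\|e^{it\Delta}f\|_r^q=\|v(t)\|_r^{q/k}\le\|v(t)\|_{2D/(D-2)}^2\,\|v(t)\|_2^{q/k-2}=\|v(t)\|_{2D/(D-2)}^2.
$$
Now integrate in $t$.
\end{proof}

For $d\ge3$, the exponent dual to $p(1)$ is $2d/(d-2)$. Thus duality gives
\begin{equation}\label{dual}
4\pi S(d,2)=\sup\bigg\{\Big\|\int U(-t)F(t)\,dt\Big\|_2^2\ :\ F\in\caE,\ \|F\|_{(1)}=1\bigg\}.
\end{equation}

\subsection{Riesz kernels}

For $\re z>0$, set
$$
c(z)=\int_0^\pi(\sin\theta)^{z-1}d\theta=\sqrt\pi\,\frac{\Gamma(z/2)}{\Gamma((1+z)/2)}.
$$
Then $c(1)=\pi$ and $c(z)c(z+1)=2\pi/z$. Since $|c(z+1)|\le\pi$, we get
\begin{equation}\label{c}
|1/c(z)|\le|z|/2.
\end{equation}

Let $\phi,\psi$ be compactly supported $L^2$ functions from $\bbR$ to a Hilbert space. For $0<\re z<1$, the Fourier transform of $|t|^{z-1}$ is $\pi^{1/2-z}\Gamma(z/2)\Gamma((1-z)/2)^{-1}|\tau|^{-z}$. Hence
\begin{multline}\label{Riesz}
\frac1{c(z)}\iint|t-s|^{z-1}\langle\phi(t),\psi(s)\rangle\,dt\,ds\\
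=\pi^{-z}\frac{\Gamma((1+z)/2)}{\Gamma((1-z)/2)}\int|\tau|^{-z}\langle\widehat\phi(\tau),\widehat\psi(\tau)\rangle\,d\tau.
\end{multline}
The factor in front of the last integral has modulus $1$ on the imaginary axis. By Stirling's formula, it is $O(1+|z|)$ for $0\le\re z\le1/2$.

\section{A bilinear estimate}

Here we prove an endpoint estimate of Keel--Tao type, whose constant exceeds the bound \eqref{b} by only a power of $d$. For a locally integrable function $\kappa$ on $\bbR$ and $F,H\in\caE$, put
$$
B_\kappa(F,H)=\iint\kappa(t-s)\,\langle U(-t)F(t),U(-s)H(s)\rangle\,dt\,ds.
$$
Throughout this section,
$$
d\ge4,\qquad1\le\sigma\le\frac d2-1,\qquad\eta=\frac1{4d},\qquad M=\Big(\frac2e\Big)^\sigma\exp\Big(\frac{16\sigma^3}{d^2}\Big).
$$

\begin{lemma}\label{lemma-shell}
Let $T>0$. Suppose that $|\kappa|\le1$ and that $\kappa$ is supported in $4^{-1/d}T\le|t|\le T$. Then for all $\alpha,\beta\in\{\sigma-\eta,\sigma+\eta\}$,
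$$
|B_\kappa(F,H)|\le5M\,T^{1-(\alpha+\beta)/2}\|F\|_{(\alpha)}\|H\|_{(\beta)}.
$$
\end{lemma}

\begin{proof}
Let $0\le\gamma\le d/2$. On the support of $\kappa$ we have $|t|^{-\gamma}\le2T^{-\gamma}$. So \eqref{disp} and Young's inequality give
\begin{equation}\label{diag}
|B_\kappa(F,H)|\le4b(\gamma)\,T^{1-\gamma}\|F\|_{(\gamma)}\|H\|_{(\gamma)}.
\end{equation}
Since $\sigma+1\le2\sigma$, the bound \eqref{b} yields $4b(\sigma\pm\eta)\le4(e/2)^\eta M\le5M$. This settles the case $\alpha=\beta$.

Next, fix $s$ and put $J=[s-T,s+T]$. By \eqref{disp} with $\gamma=1/2$ and Schur's test,
\begin{align*}
\Big\|\int\kappa(t-s)U(-t)F(t)\,dt\Big\|_2^2
&\le\iint_{J\times J}\frac{\|F(t)\|_{p(1/2)}\|F(t')\|_{p(1/2)}}{|t-t'|^{1/2}}\,dt\,dt'\\
&\le4T^{1/2}\int_J\|F(t)\|_{p(1/2)}^2\,dt.
\end{align*}
The integral of the right side over $s$ is $8T^{3/2}\|F\|_{(1/2)}^2$. By the Cauchy--Schwarz inequality,
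\begin{equation}\label{off}
|B_\kappa(F,H)|\le3T^{3/4}\|F\|_{(1/2)}\|H\|_{(0)}.
\end{equation}

Put $\theta=1/d$ and $\gamma=(\sigma-\eta)/(1-\theta)$. Then $\gamma\le\sigma+1\le d/2$, and
$$
(1-\theta)(\gamma,\gamma)+\theta\,(1/2,0)=(\sigma+\eta,\sigma-\eta).
$$
Since $1/p(\gamma)$ is affine in $\gamma$, the Riesz--Thorin theorem for mixed norms \cite{BP} applies to \eqref{diag} and \eqref{off}. It gives the desired estimate for $(\alpha,\beta)=(\sigma+\eta,\sigma-\eta)$, with constant
$$
(4b(\gamma))^{1-\theta}3^\theta\le4(2/e)^{\sigma-\eta}\exp(2\gamma^3/d^2)\le5M.
$$
The remaining case follows by exchanging $F$ and $H$.
\end{proof}

\begin{prop}\label{prop-far}
If $|\kappa(t)|\le|t|^{\sigma-1}$ for all $t\neq0$, then
$$
|B_\kappa(F,H)|\le3000\,d^4M\,\|F\|_{(\sigma)}\|H\|_{(\sigma)},\qquad F,H\in\caE.
$$
\end{prop}

\begin{proof}
We follow the atomic summation of \cite{KT}. Write $p=p(\sigma)$, and let $F^*(t,\cdot)$ be the decreasing rearrangement of $|F(t)|$. For each $t$, choose increasing sets $A_k(t)$, $k\in\bbZ$, of measure $2^k$, such that $|F(t)|\le F^*(t,2^k)$ almost everywhere outside $A_k(t)$. Since $F$ is a step function of $t$, so may the sets be. Put
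$$
F_k(t)=F(t)\,1_{A_{k+1}(t)\setminus A_k(t)},\qquad f_k(t)=2^{k/p}F^*(t,2^k).
$$
Then $F_k\in\caE$, and $F=\sum_kF_k$ in $L^1(\bbR;L^2(\bbR^d))$. Let $a_k$ be the $L^2(\bbR)$ norm of $f_k$. The support of $F_k(t)$ has measure at most $2^k$, so
\begin{equation}\label{atom}
\|F_k\|_{(\alpha)}\le2^{k(\alpha-\sigma)/d}a_k.
\end{equation}
By monotonicity of $F^*$, we have $\sum_kf_k(t)^p\le2\|F(t)\|_p^p$. As $1\le p\le2$, this gives $\|a\|_{\ell^2}\le2\|F\|_{(\sigma)}$. Decompose $H=\sum_lH_l$ in the same way, with numbers $a'_l$.

For $j\in\bbZ$, put $T_j=4^{j/d}$, and let $\kappa_j$ be the restriction of $\kappa$ to $T_{j-1}<|t|\le T_j$. Then $|\kappa_j|\le T_j^{\sigma-1}$. Since $\kappa$ is locally bounded and all time supports lie in one compact set,
$$
|B_\kappa(F,H)|\le\sum_{j,k,l}|B_{\kappa_j}(F_k,H_l)|.
$$
Lemma \ref{lemma-shell} and \eqref{atom} give
$$
|B_{\kappa_j}(F_k,H_l)|\le5M\,2^{(k-j)(\alpha-\sigma)/d}\,2^{(l-j)(\beta-\sigma)/d}\,a_ka'_l.
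$$
For each $(j,k,l)$, choose $\alpha,\beta\in\{\sigma\pm\eta\}$ so that both exponents are non-positive. Put $w_m=2^{-\eta|m|/d}$. Then
$$
|B_\kappa(F,H)|\le5M\sum_j(w*a)_j(w*a')_j\le5M\|w\|_{\ell^1}^2\|a\|_{\ell^2}\|a'\|_{\ell^2}.
$$
Finally, $\|w\|_{\ell^1}\le1+8d^2/\log2\le12d^2$, and $5\cdot144\cdot4\le3000$.
\end{proof}

\section{The endpoint inequality}

We now combine Proposition \ref{prop-far} with the identity \eqref{Riesz}.

\begin{thm}\label{thm-end}
For $d\ge4$ and $1\le\sigma\le d/2-1$, we have
\begin{equation}\label{end}
S(d,2)\le\frac1{2e}\exp\Big(\frac{8+5\log d}\sigma+\frac{16\sigma^2}{d^2}\Big).
\end{equation}
\end{thm}

\begin{proof}
Let $F\in\caE$ with $\|F\|_{(1)}=1$, and put $n(t)=\|F(t)\|_{p(1)}$. Define
$$
F_z=\frac F{|F|}\;n(t)\Big(\frac{|F|}{n(t)}\Big)^{p(1)(1/2+z/d)}
$$
where $F\ne0$, and $F_z=0$ elsewhere. Then $F_1=F$. If $\gamma=\re z\in[0,d/2]$, then $\|F_z(t)\|_{p(\gamma)}=n(t)$, so that
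\begin{equation}\label{norm}
\|F_z\|_{(\re z)}=1.
\end{equation}
Moreover, $F_z$ is a finite sum of fixed elements of $\caE$ multiplied by functions $e^{\lambda z}$ with $\lambda$ real.

Put $\phi_z(t)=U(-t)F_z(t)$. For $\re z>0$, set
$$
I(z)=\iint|t-s|^{z-1}\langle\phi_z(t),\phi_{\bar z}(s)\rangle\,dt\,ds,\qquad\Psi(z)=\frac{I(z)}{c(z)}.
$$
These functions are holomorphic, and
$$
\Psi(1)=\frac1\pi\Big\|\int U(-t)F(t)\,dt\Big\|_2^2.
$$

We claim that $\Psi$ extends continuously to the strip $0\le\re z\le\sigma$ and is $O(1+|z|)$ there, with a constant depending on $F$. For $\re z\ge1/2$ this follows from \eqref{c}, because $I$ is bounded on that part of the strip. For $\re z\le1/2$ it follows from \eqref{Riesz}. Indeed, $\langle\widehat{\phi_z}(\tau),\widehat{\phi_{\bar z}}(\tau)\rangle$ is a finite sum of fixed functions in $L^1\cap L^\infty(\bbR)$, multiplied by bounded holomorphic functions of $z$.

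On the line $\re z=0$, we use \eqref{Riesz}, Plancherel's theorem and \eqref{norm} to get
$$
|\Psi(z)|\le\|F_z\|_{(0)}\|F_{\bar z}\|_{(0)}=1.
$$
On the line $\re z=\sigma$, we use \eqref{c}, \eqref{norm} and Proposition \ref{prop-far} with $\kappa(t)=|t|^{z-1}$ to get
$$
|\Psi(z)|\le1500\,|z|\,d^4M.
$$

The function $\Psi(z)/(1+z/\sigma)$ is therefore bounded in the strip. Its modulus is at most $1$ on the left edge, and at most $1500\,\sigma d^4M\le750\,d^5M$ on the right edge. By the three lines theorem,
$$
\Psi(1)\le\Big(1+\frac1\sigma\Big)(750\,d^5M)^{1/\sigma}\le\frac2e\exp\Big(\frac{8+5\log d}\sigma+\frac{16\sigma^2}{d^2}\Big).
$$
Here we used $1+\log750<8$. By \eqref{dual}, the supremum of $\Psi(1)$ over all $F$ is $4S(d,2)$. This proves \eqref{end}.
\end{proof}

\begin{proof}[Proof of Theorem A]
The lower bounds are \eqref{G}. For an integer $D\ge6$, take $\sigma=\frac14(D^2\log D)^{1/3}$. Then $1\le\sigma\le D/4\le D/2-1$ and $8\le5\log D$. So Theorem \ref{thm-end} gives
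$$
S(D,2)\le\frac1{2e}\exp\bigg(41\Big(\frac{\log D}D\Big)^{2/3}\bigg).
$$
Now let $D=\lfloor q/2\rfloor d$. Then $6\le dq/4\le D\le dq$, whence $\log D/D\le4\log(dq)/(dq)$. Apply Lemma \ref{lemma-red} and note that $41\cdot4^{2/3}<104$.
\end{proof}

\begin{example}\label{exam-loss}
Let $q=r=2+4/d$, and let us see what the two standard arguments give. The $TT^*$ argument, with \eqref{disp} and Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{L}, yields
$$
(4\pi S(d,q))^{\gamma}\le b(\gamma)\,\pi^{\gamma-1/2}\frac{\Gamma((1-\gamma)/2)}{\Gamma(1-\gamma/2)},\qquad\gamma=\frac d{d+2}.
$$
The right side grows linearly in $d$. Analytic interpolation based on the $L^1\to L^\infty$ estimate amounts to replacing $b(\gamma)$ by $1$ above. The limiting bound is then $1/4$, which is too large by the factor $e/2$. \hfill\qed
\end{example}

\begin{example}
Replace $\Delta$ by $\sum_j\pm\partial_j^2$, with any choice of signs. Lemmas \ref{lemma-disp} and \ref{lemma-red} and the computation in Section 2.2 are unchanged, so Theorem A still holds. When both signs occur and $q=r$, Gaussians are never maximizers \cite{COS}. They are nevertheless asymptotically extremal. \hfill\qed
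\end{example}

\section{The wave equation}

To pass from the paraboloid to the cone, we slice the cone by null hyperplanes, as in Nicola \cite{Ni}. The point is that the resulting loss tends to $1$. In this section $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ and $p=2(d+1)/(d-1)$.

\begin{thm}\label{thm-L} {\rm (Lieb \cite{L})}
Let $0<\nu<1/2$ and $1/p=1/2-\nu$. Then for functions $w$ on $\bbR$,
$$
\|w\|_p^2\le\frac{K_\nu}{2\pi}\int|\lambda|^{2\nu}|\widehat w(\lambda)|^2d\lambda,\qquad K_\nu=(2\pi)^{-2\nu}\frac{\Gamma(1/2-\nu)}{\Gamma(1/2+\nu)}.
$$
\end{thm}

\begin{prop}\label{prop-slice}
With $\nu=1/(d+1)$, we have $W(d)\le2K_\nu^{p/2}S(d-1,p)$.
\end{prop}

\begin{proof}
Write $u$ as an integral over the double cone $\tau=\pm|\xi|$:
$$
u(t,x)=(2\pi)^{-d}\int e^{i(t\tau+x\cdot\xi)}g\,\frac{d\xi}{|\xi|},\qquad E(u)=(2\pi)^{-d}\int|g|^2\frac{d\xi}{|\xi|}.
$$
Put $\xi=(\zeta,\xi_d)$ and $\lambda=\tau+\xi_d$. Then $(\zeta,\lambda)$ are coordinates on the cone off a null set, with
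$$
\tau-\xi_d=\frac{|\zeta|^2}\lambda,\qquad\frac{d\xi}{|\xi|}=\frac{d\zeta\,d\lambda}{|\lambda|}.
$$
By density, we may assume that $g$ is smooth and compactly supported in $\lambda\ne0$.

Put $x=(y,x_d)$, $a=(t+x_d)/2$ and $s=(t-x_d)/2$, so that $dt\,dx_d=2\,da\,ds$. Define $f_\lambda$ on $\bbR^{d-1}$ by $\widehat{f_\lambda}=g(\cdot,\lambda)$, and let $v_\lambda(s)=e^{-i(s/\lambda)\Delta}f_\lambda$. Then
$$
u=\frac1{2\pi}\int e^{ia\lambda}v_\lambda(s,y)\frac{d\lambda}{|\lambda|},\qquad E(u)=\frac1{2\pi}\int\|f_\lambda\|_2^2\frac{d\lambda}{|\lambda|}.
$$
The pair $(p,p)$ is admissible in dimension $d-1$. After rescaling $s$, \eqref{Str} gives
$$
\|v_\lambda\|_{L^p(ds\,dy)}^2\le\big(|\lambda|\,S(d-1,p)\big)^{2/p}\|f_\lambda\|_2^2.
$$
Apply Theorem \ref{thm-L} in the variable $a$, and then Minkowski's inequality in $L^{p/2}(ds\,dy)$. Since $2\nu+2/p=1$, we obtain
\begin{align*}
\|u\|_{L^p(da\,ds\,dy)}^2&\le\frac{K_\nu}{2\pi}\int|\lambda|^{2\nu-2}\|v_\lambda\|_{L^p(ds\,dy)}^2\,d\lambda\\
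&\le K_\nu\,S(d-1,p)^{2/p}E(u).
\end{align*}
Raise this to the power $p/2$ and include the Jacobian $2$.
\end{proof}

\begin{lemma}\label{lemma-W0}
With $m=(d-1)/2$, we have
$$
W_0(d)=\frac1m\Big(\frac{\Gamma(m)}{2\pi}\Big)^{1/m}.
$$
\end{lemma}

\begin{proof}
Let $\widehat{f_+}=e^{-|\xi|}/|\xi|$ and $f_-=0$. Integrating the Poisson kernel in its height variable and continuing analytically gives
$$
u=c_d\big((1-it)^2+|x|^2\big)^{-m},\qquad E(u)=4^{-m}c_d,\qquad c_d=\frac{\Gamma(m)}{2\pi^{m+1}}.
$$
Put $\Omega=2/|(1-it)^2+|x|^2|$. The substitution $t\pm|x|=\tan((T\pm R)/2)$ carries $\Omega^{d+1}dt\,dx$ to the volume form of $\bbR\times S^d$ on the region $|T|+R<\pi$, where $R$ is the polar angle on $S^d$. This region has volume $\pi|S^d|$. Since $mp=d+1$, we get
$$
\iint|u|^p\,dt\,dx=c_d^{\,p}\,2^{-(d+1)}\pi|S^d|.
$$
Now $p/2=1+1/m$ and $|S^d|\,c_d=1/m$. Hence
$$
W_0(d)=\pi|S^d|\,c_d^{1+1/m}=\frac\pi m\,c_d^{1/m},
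$$
which is the stated value.
\end{proof}

\begin{proof}[Proof of Theorem B]
The inequalities $W_0\le W_+\le W$ hold by definition. By Lemma \ref{lemma-W0} and Stirling's formula, $W_0(d)=1/e+O(\log d/d)$. For the upper bound, note that $K_\nu^{p/2}=1+O(1/d)$ and $(d-1)p=2d+2$. Proposition \ref{prop-slice} and Theorem A then give
$$
W(d)\le\frac1e+O\big((\log d/d)^{2/3}\big).\qedhere
$$
\end{proof}

\end{document}
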